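\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\zp}{\mathbb{Z}/p\mathbb{Z}}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{notat}[thm]{Notation}
\newtheorem{exams}[thm]{Examples}

\begin{document}
\title{An exact structure theorem for zero-free subsets of $\zp$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A large zero-free subset of $\zp$ becomes, after a few deletions and a dilation, a set of positive integers with sum less than $p$. We determine exactly the largest number of deletions needed by a zero-free set with $k$ elements, for every $k\ge Cp^{1/3}$. This number is $\sqrt{2p/k-k}+O(p/k^2)$. Below this range, a positive proportion of the set may have to be deleted.
\end{abstract}

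Given a finite subset $A$ of an abelian group, let $A^\sharp$ be the set of the sums of its non-empty subsets, and let $A^*=A^\sharp\cup\{0\}$. The set $A$ is \emph{zero-free} if $0\notin A^\sharp$. Throughout, $p$ is a prime.

The question of how large a zero-free subset of $\zp$ can be goes back to Erd\H os and Heilbronn~\cite{EH}. It was answered for large $p$ by Deshouillers and Prakash~\cite{DP} and by Nguyen, Szemer\'edi and Vu~\cite{NSV}. Balandraud~\cite{B} then proved, for every $p$, that a zero-free set with $k$ elements exists if and only if
\begin{equation}\label{bal}
k(k+1)/2<p.
\end{equation}
Han, Liu and Zhong~\cite{HLZ} have recently treated all cyclic groups of large order. Our subject is the structural side of the question: how far can a zero-free set of given cardinality be from the obvious examples?

\begin{notat}
Intervals are intervals of integers, $T(n)=n(n+1)/2$ and $d\cdot B=\{db:b\in B\}$. For a finite $B\subset\Z$ we put $\sigma(B)=\sum_{b\in B}b$ and $\|B\|=\sum_{b\in B}|b|$. For $a\in\zp$, we write $\bar a$ for its representative in $(-p/2,p/2]$, and $|a|_p=|\bar a|$. The \emph{dilates} of $A\subset\zp$ are the sets $d\cdot A$ with $d\neq0$. For a zero-free set $A$ we write
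\[
k=|A|,\qquad \lambda=2p/k^2,\qquad \bar A=\{\bar a:a\in A\}=P\cup(-N),
\]
where $P$ and $N$ consist of positive integers. By \eqref{bal}, $\lambda>1$.
\end{notat}

\begin{exams}
(\emph{i}) Call a subset of $\zp$ \emph{small} if one of its dilates is represented by positive integers with sum less than $p$. Small sets are zero-free.

(\emph{ii}) If $\sigma(P)<p$ and $\sigma(N)<\min P$, then $P\cup(-N)$ represents a zero-free set, which need not be small.
\end{exams}

Let $\rho(A)$ be the least number of elements whose deletion from $A$ leaves a small set. For $k$ satisfying \eqref{bal}, let $R(p,k)$ be the maximum of $\rho(A)$ over the zero-free sets with $k$ elements.

Put $\delta=\lfloor\sqrt{2p}\rfloor-k$. For large $p$, Deshouillers and Prakash~\cite[Theorem 6]{DP} showed that a zero-free set of maximal cardinality has $\delta\in\{0,1\}$, and has a dilate for which
\begin{equation}\label{dp}
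|N|\le1+\delta,\qquad \sigma(N)\le2+2\delta,\qquad \sigma(P)\le p-1+3\delta .
\end{equation}
For $\delta=o(\sqrt p)$ they proved that $R(p,k)=O(\sqrt{\delta+2}\,\ln(\delta+2))$, the deleted elements having size $O(\delta+1)$ after dilation~\cite[Theorem 7]{DP}. For $k\ge0.99\sqrt{2p}$, some dilate has $\sigma(N)=O(\sqrt p)$ and $\sigma(P)\le p+O(\sqrt p)$ \cite[Theorem 1.9]{NSV}. For arbitrary $k$, Nguyen and Vu~\cite{NV} obtained $R(p,k)=O(p^{6/13}\ln^2p)$.

Our main result gives the exact value of $R(p,k)$. Put
\[
\varphi(k,r)=\frac{(k-r)(k+r^2-2r+5)}2,\qquad
\theta(k,r)=\begin{cases}T(k)-1&\text{if }r=1,\\ \varphi(k,r)-1&\text{if }r=2,3,\\ \varphi(k,r)+1&\text{if }r\ge4.\end{cases}
\]

\begin{thm}\label{main}
There is an absolute constant $C$ with the following property. Let $k\ge Cp^{1/3}$ and $1\le r\le k/2$ be integers. Then $\zp$ contains a zero-free set $A$ with $|A|=k$ and $\rho(A)\ge r$ if and only if $p\ge\theta(k,r)$.

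If $k$ also satisfies \eqref{bal}, then $R(p,k)$ is the largest integer $r\le k/2$ with $\theta(k,r)\le p$. In particular,
\begin{equation}\label{asym}
R(p,k)=\sqrt{2p/k-k}+O(p/k^2).
\end{equation}
\end{thm}

For $r=1$ the condition reads $k(k+1)/2\le p+1$, which is the form in which the maximal cardinality is given in~\cite{DP}. We have not computed $C$. For smaller $k$ we obtain only the order of magnitude of $R(p,k)$. This is enough to show that Theorem~\ref{main} covers the whole range in which $o(k)$ deletions suffice.

\begin{prop}\label{range}
For every $C>0$ there is $c>0$ such that $R(p,k)\ge ck$ whenever $1/c\le k\le Cp^{1/3}$.
\end{prop}

Near the maximal cardinality we also locate the deleted elements.

\begin{thm}\label{near}
Let $p$ be sufficiently large and let $A$ be zero-free with $k\ge1.4\sqrt p$. There are a dilate of $A$ and an integer $g$ with $0\le g\le\delta+O(\delta^2/\sqrt p)$ such that
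\[
\binom{|N|}2\le g,\qquad \sigma(N)\le2g+2,\qquad \sigma(P)\le p+2g .
\]
Moreover, $P$ has an element $a=O(\delta+1)$ with $\sigma(P)-a<p$.
\end{thm}

Since $\sigma(P)\ne p$, the cases $\delta=0,1$ give \eqref{dp}. In general at most $\sqrt{2g}+2$ elements are deleted, all of size $O(\delta+1)$.

Both theorems start from the following approximate description.

\begin{prop}\label{mainprop}
Let $A$ be zero-free, with $k^3/p$ larger than a suitable absolute constant. After a dilation of $A$, there is a set $K\subset\bar A$ with $|K|\ge k-O(\lambda)$ and $\|K\|<p$, such that
\begin{equation}\label{total}
\|\bar A\|\le 2p-\|K\|+p/1000\qquad\text{if }\|K\|\ge p/2 .
\end{equation}
\end{prop}

Besides \eqref{bal} and the Cauchy--Davenport theorem, we use the following three results.

\begin{thm}[Szemer\'edi and Vu~\cite{SV}]\label{sv}
There are constants $C_0,c_0>0$ such that, if $B\subset[1,M]$, $1\le l\le|B|/2$ and $l|B|\ge C_0M$, then the set of sums of $l$ distinct elements of $B$ contains an arithmetic progression with at least $c_0l|B|$ terms.
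\end{thm}

\begin{thm}[Tao and Vu~\cite{TV}]\label{tv}
There is a positive integer $K_0$ such that, if $\emptyset\ne Y\subset\zp$ and the $h$-fold sumset $hY$ satisfies $h^2|Y|\ge K_0|hY|$, then $hY$ lies in an arithmetic progression with at most $K_0|hY|$ terms.
\end{thm}

This is the case $d=2$ of \cite[Theorem 1.21]{TV}, which gives $x+Q\subset hY\subset x'+K_0Q$ for a coset progression $Q$ of rank at most one. In $\zp$, such a $Q$ is an arithmetic progression.

\begin{thm}[Scherk~\cite{S}]\label{scherk}
Let $X,Y$ be finite subsets of an abelian group, both containing $0$. If $x+y=0$ with $x\in X$, $y\in Y$ only when $x=y=0$, then $|X+Y|\ge|X|+|Y|-1$.
\end{thm}

Several of our devices come from earlier work. Lengthening an interval of subset sums one element at a time is the method of~\cite{DP}. The use of $|(S+y)\setminus S|$ originates in~\cite{EH}. The treatment of common divisors in Lemmas~\ref{res} and~\ref{long} follows ideas found in Conlon, Fox and Pham~\cite{CFP}, who prove closely related results on homogeneous progressions. Passing from one long progression to a common denominator for the remaining elements is the strategy of~\cite{NV}.

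\section{Proof of Proposition~\ref{mainprop}}

We use the following elementary facts throughout.
\begin{itemize}
\item[(a)] We have $B^*=\sigma(B)-B^*$. Changing the sign of a summand translates the set of subset sums.
\item[(b)] Suppose that $X^*$ contains an interval of $\ell$ integers, $y\notin X$ and $|y|\le\ell$. Then $(X\cup\{y\})^*$ contains this interval lengthened by $|y|$, to the right if $y>0$. We say that $y$ is \emph{absorbed}. The same holds for a progression with $\ell$ terms and difference $t$, and a multiple $y$ of $t$ with $|y|\le t\ell$.
\item[(c)] If $b_1<b_2<\cdots$ are positive integers, then $b_i-i$ is non-negative and non-decreasing.
\item[(d)] If $|iy|_p\le M<p/4$ for $1\le i\le h$, then $|y|_p\le M/h$.
\item[(e)] If $A$ is zero-free, the numbers $|a|_p$, $a\in A$, are distinct. If $A_0\subsetneq A$, then $A_0^*\ne\zp$, since $A_0^*$ misses $-a$ for $a\in A\setminus A_0$.
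\end{itemize}

\begin{lem}\label{res}
Let $q\ge1$ and let $Y\subset\Z$ be finite. There are $X\subset Y$ with $|X|<q$ and a divisor $t$ of $q$ such that $Y\setminus X\subset t\Z$ and $X^*$ represents every multiple of $t$ modulo $q$. If $t>1$, at most $t-2$ elements of $Y$ are not divisible by $t$.
\end{lem}
\begin{proof}
Starting from the empty set, add elements to $X$ as long as one can enlarge $X^*$ modulo $q$. Let $t\Z/q\Z$ be the group of periods of $X^*$ modulo $q$. The first assertion follows. Suppose that $t>1$. Modulo $t$, the set $X^*$ has no non-zero period, and so neither has $X_1^*$ for any $X_1\subset X$. Hence each non-multiple of $t$ enlarges the set of sums modulo $t$, which in the end has at most $t-1$ elements.
\end{proof}

\begin{lem}\label{blocks}
Let $t\ge1$ and $Y\subset[1,W]$. After deleting fewer than $t$ elements, one can split $Y$ into blocks whose sums are multiples of $t$ not exceeding $tW$. If $u\ge1$ and $Y^\sharp$ misses $t\cdot[u,u+W]$, the total of these sums is less than $tu$.
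\end{lem}
\begin{proof}
Among any $t$ integers there is a non-empty subset with sum divisible by $t$. Extract such subsets repeatedly. The partial totals cannot jump over $t\cdot[u,u+W]$.
\end{proof}

\begin{lem}\label{long}
There is an absolute constant $C_1$ with the following property. Let $B$ be a set of $n$ positive integers with $\sigma(B)\le\mu n^2$, where $1\le\mu\le n/C_1$. Then there are positive integers $t\le8\mu$ and $u$, and sets $B'\subset B''\subset B\cap t\Z$, such that
\[
|B'|\ge n-C_1\mu,\qquad tu\le\sigma(B''\setminus B'),\qquad t\cdot[u,u+\sigma(B')/t]\subset(B'')^\sharp .
\]
\end{lem}
\begin{proof}
The implied constants below do not depend on $C_1$, which we take large. Put $\eta=c_0/3000$ and delete the $O(\mu)$ elements exceeding $\eta n^2$. Let $t$ be the largest integer in $[1,n/100]$ which divides all but at most $20(t-1)$ of the remaining elements. Let $B''=t\cdot D$ be the set of those it divides. Then $|D|\ge n/2$, so $tn^2/8\le\mu n^2$. Thus $t\le8\mu$ and $|D|\ge n-O(\mu)\ge0.9n$.

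If $2\le e\le n/(100t)$, the maximality of $t$ shows that $D$ contains at least $20(e-1)$ non-multiples of $e$. Colour $D$ at random with three colours. By Hoeffding's inequality, a given colour receives fewer than $e-1$ of these non-multiples with probability at most $\exp(-3(e-1))$. Since $3\sum_{i\ge1}\exp(-3i)<1$, we may fix a colouring in which every colour receives at least $e-1$ of them, for every such $e$.

Put $n_1=\lfloor n/20\rfloor$. In the largest colour class, let $D_1$ consist of the $n_1$ smallest elements and $D_2$ of the next $2n_1$. Let $M=\max D_1$ and $M'=\max D_2$. At least $n/10$ elements of $D$ exceed $M'$, so $n/10\le M'\le10\mu n/t$. Apply Theorem~\ref{sv} to $D_1$ with $l=\lceil C'M'/n\rceil=O(\mu)$, where $C'$ is a large absolute constant. We find in $D_1^\sharp\cap[1,lM]$ a progression $v,v+q,\dots$ with at least $c_0ln_1>M'$ terms. Hence $q\le2M/(c_0n_1)$, and $tq=O(\mu)\le n/100$.

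Apply Lemma~\ref{blocks} to $D_2$ with modulus $q$, and let $D_2'$ be the union of the blocks. Absorbing the blocks, we see that $(D_1\cup D_2')^*$ contains every integer of $[v,v+\sigma(D_2')]$ congruent to $v$ modulo $q$. Also
\[
\sigma(D_2')\ge n_1M\ge c_0n_1^2q/2\ge3q\eta n^2 .
\]
By Lemma~\ref{res}, the other two colour classes contain sets $X$ and $X'$, each with fewer than $q$ elements and with subset sums covering all residues modulo $q$. We may suppose that $\sigma(X)\le\sigma(X')\le q\eta n^2$. Put $u=v+\sigma(X)$. Then $(D_1\cup D_2'\cup X)^*$ contains $[u,v+\sigma(D_2')]$, which has more than $\eta n^2$ elements. All other elements of $D$ can now be absorbed, and we get
\[
[u,\sigma(D)-\sigma(D_1)-\sigma(X)]\subset D^* .
\]
The upper end is at least $\sigma(D)/2$, because $\sigma(D_1)+\sigma(X)\le\sigma(D_2)+\sigma(X')$. By (a), $[u,\sigma(D)-u]\subset D^\sharp$. Finally, let $E$ consist of $X$, $X'$ and $2l$ elements of $D_2$. Then $|E|=O(\mu)$ and $\sigma(E)\ge2u$, so we may take $B'=t\cdot(D\setminus E)$.
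\end{proof}

\begin{lem}\label{periods}
Put $C_2=32K_0$. Let $S\subset\zp$ with $|S|\le p/C_2$, let $0<D\le|S|/2$, and let $Y=\{y:|(S+y)\setminus S|\le D\}$. If $|Y||S|\ge C_2D^2$, there is $d\neq0$ such that $|dy|_p\le C_2D$ for all $y\in Y$.
\end{lem}
\begin{proof}
Let $h=\lfloor|S|/(2D)\rfloor\ge|S|/(4D)$. The function $y\mapsto|(S+y)\setminus S|$ is subadditive, so $|(S+z)\cap S|\ge|S|/2$ for $z\in hY$. As $\sum_z|(S+z)\cap S|=|S|^2$, we get $|hY|\le2|S|$. Therefore $h^2|Y|\ge C_2|S|/16\ge K_0|hY|$. Since $0\in Y$, Theorem~\ref{tv} gives $d\ne0$ with $|dz|_p\le2K_0|S|<p/4$ for all $z\in hY$. For $y\in Y$ this applies to $z=y,2y,\dots,hy$, and we conclude by (d).
\end{proof}

\begin{proof}[Proof of Proposition~\ref{mainprop}]
Let $A_0$ be $A$ with one element removed, so that $A_0^*\ne\zp$. By the Cauchy--Davenport theorem, a sum of $2C_2$ sets, each with more than $p/C_2$ elements, is the whole of $\zp$. Note that $\lambda/k=2p/k^3$ may be assumed as small as we wish.

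\emph{Step 1: a first interval.} Let $n=\lfloor(k-1)/(6C_2)\rfloor$. Among $2C_2$ disjoint subsets of $A_0$ with $3n$ elements, there is one, say $F$, with $|F^*|\le p/C_2$. Start with a set $B$ of $n$ elements of $F$. Add elements of $F$ to it, one at a time, as long as one can increase $|B^*|^{1/2}$ by more than $\sqrt p/n$. This stops after fewer than $n$ steps. Put $S=B^*$, so that $|S|\ge n\ge36p/n^2$. At least $n$ elements $a$ of $F$ are left, and they satisfy
\[
|(S+a)\setminus S|\le 2\sqrt{p|S|}/n+p/n^2\le D:=3\sqrt{p|S|}/n\le|S|/2 .
\]
Since $n^3\ge9C_2p$, Lemma~\ref{periods} applies. After a dilation, $n$ elements of $A_0$ thus satisfy $|a|_p=O(p/k)$.

Apply Lemma~\ref{long} to these absolute values, with $\mu=O(\lambda)$, and dilate by $t^{-1}$. We obtain sets $E'\subset E\subset\bar A_0$ with $|E'|\ge n/2$ and $|E\setminus E'|=O(\lambda)$, such that $E^*$ contains an interval of $L+1$ integers, where $L=\|E'\|$. In particular $k^2\ll L<p$.

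\emph{Step 2: the remaining elements.} Now put $\ell=\lfloor L/(2C_2)\rfloor$ and $D=\ell/(4C_2)$. Start from $S=[0,\ell]$ modulo $p$. As long as $|S|\le p/C_2$ and some unused $a\in\bar A_0\setminus E$ has $|(S+a)\setminus S|>D$, use $a$ to replace $S$ by $S+\{0,a\}$. Whenever $|S|$ exceeds $p/C_2$, start again from $[0,\ell]$ with the unused elements. This cannot happen $2C_2$ times, since the sum of the resulting sets would lie in a translate of $A_0^*$. So the process stops after using $O(p/D)=O(\lambda)$ elements. At that point $\ell<|S|\le p/C_2$, and the set $Y$ of Lemma~\ref{periods} contains all unused elements.

As $S$ is a union of translates of $[0,\ell]$, we have $|(S+1)\setminus S|\le|S|/\ell$. Hence $Y\supset[-w,w]$ with $w=\lfloor D\ell/|S|\rfloor$, and $w\ge1$ because $D\ell/|S|\gg k^4/p$. It follows that $|Y||S|\ge D\ell\ge C_2D^2$. Lemma~\ref{periods} gives $q\in[1,p/2]$ with $|qy|_p\le\ell/4$ for $y\in Y$. By (d),
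\[
q\le\ell/(4w)=O(p/L)=O(\lambda).
\]
Let $Y_0$ be the set of the integers $\overline{qa}$ with $a$ unused, and take $X$ and $t$ from Lemma~\ref{res} applied to $Y_0$ and $q$. The set $q\cdot E^*+X^*$ contains all multiples of $t$ in an interval of length $qL-\|X\|\ge3qL/4$. Every element of $Y_0\setminus X$ can be absorbed in this progression. Since $A_0^*\neq\zp$, we get $\|Y_0\setminus X\|/t<p$. After dilating by $q/t$, the set $\bar A$ therefore has a subset with $k-O(\lambda)$ elements whose absolute values add up to at most $qL+p=O(p)$.

\emph{Step 3: conclusion.} Let $\varepsilon>0$ be a small absolute constant. From this subset remove the $O(\lambda/\varepsilon)$ elements with $|a|>\varepsilon k^2$, and two more. Apply Lemma~\ref{long} to the absolute values of the others, with $\mu=O(\lambda)$ independently of $\varepsilon$, and dilate by the inverse of the new $t$. We obtain $K\subset K''\subset\bar A$ with $|K|\ge k-O(\lambda/\varepsilon)$ and $|\bar A\setminus K''|\ge2$. The set $(K'')^*$ contains an interval of $\|K\|+1$ integers, and
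\[
\|K''\setminus K\|=O(\lambda\varepsilon k^2)\le p/1000
\]
for a suitable $\varepsilon$. By (e), $\|K\|<p$. If $\|K\|\ge p/2$, every element can be absorbed, so $\|K\|+\|U\|<p$ for each $U\subsetneq\bar A\setminus K''$. Splitting $\bar A\setminus K''$ into two non-empty parts gives \eqref{total}.
\end{proof}

\section{Proof of Theorem~\ref{near}}

For a zero-free set $A$ we write $m=|P|$, $\nu=|N|$ and $x=\sigma(P)-p$. Neither $0$ nor $p$ belongs to $\bar A^\sharp$, and so
\begin{equation}\label{zf}
P^\sharp\cap N^\sharp=\emptyset,\qquad \sigma(N)\notin P^\sharp+N^*,\qquad x\notin P^*+N^* .
\end{equation}
We need two more lemmas on integers.

\begin{lem}\label{dense}
Let $n$ be sufficiently large and let $B$ be a set of $n$ positive integers with $\Delta=\sigma(B)-T(n)\le n^2/40$. Put $\gamma=|[1,n/2]\setminus B|$. Then $\gamma\le2\Delta/n$ and
\[
[2\gamma+1,\sigma(B)-2\gamma-1]\subset B^\sharp .
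\]
\end{lem}
\begin{proof}
At least $n/2$ elements $b_i$ exceed $n/2$, and they satisfy $b_i-i\ge\gamma$. Hence $\gamma\le2\Delta/n\le n/20$. Also $\max B\le n+\Delta$.

Put $h=\lfloor n/3\rfloor$ and $B_1=B\cap[1,h]$. Each $z\in[2\gamma+1,2h-2\gamma-1]$ is the sum of at least $\gamma+1$ disjoint two-element subsets of $[0,h]$, and one of these lies in $B_1\cup\{0\}$. So $B_1^*$ contains this interval, which has at least $0.45n$ elements. As $B$ meets $[h+1,0.45n]$, the elements of $B\cap[h+1,n/2]$ can be absorbed in increasing order. Their sum is at least $(n/6-n/20-1)n/3>n+\Delta$, so all larger elements can be absorbed too. Thus $B^*\supset[2\gamma+1,\sigma(B)-\sigma(B_1)]$. Since $\sigma(B_1)\le\sigma(B)/2$, we conclude by (a).
\end{proof}

\begin{lem}\label{meet}
There is $c_1>0$ such that any two subsets $P_1,N_1$ of $[1,M]$ with $2n\ge2$ elements each, where $M\le c_1n^2$, satisfy $P_1^\sharp\cap N_1^\sharp\neq\emptyset$.
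\end{lem}
\begin{proof}
By symmetry, suppose that the $n$-th smallest element $b$ of $P_1$ does not exceed that of $N_1$. Apply Lemma~\ref{long} to the $n$ smallest elements of $P_1$, with $\mu=M/n$. If $c_1$ is small, we get $t\cdot[u,u+W]\subset P_1^\sharp$ with $t\le n/4$, $tu\le nb/4$ and $W\ge n^2/8\ge M$. If $N_1^\sharp$ missed this progression, Lemma~\ref{blocks} applied to the $n$ largest elements of $N_1$ would give $(n-t)b<tu$, which is false.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{near}]
Here $\lambda=O(1)$, so the set $K$ of Proposition~\ref{mainprop} has $\|K\|\ge T(k-O(1))\ge0.979p$. By \eqref{total},
\[
\|\bar A\|\le1.022p\le0.522k^2 .
\]
Only $O(\sqrt k)$ elements of $P\cup N$ exceed $k^{3/2}$. By Lemma~\ref{meet}, after changing signs if necessary, $\nu=O(k^{3/4})$. Hence $\sigma(P)-T(m)$, $\sigma(N)$ and $x$ are all at most $m^2/40$. Apply Lemma~\ref{dense} to $P$. Since neither $\sigma(N)$ nor $x$ is in $P^\sharp$, we obtain
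\[
Z:=\max(\sigma(N),x)\le2\gamma\le m/10 .
\]
Put $s=\sigma(N)$, $G=[1,Z]\setminus(P\cup N)$ and $g=|G|$.

We have $|N^\sharp|\ge T(\nu)$ by induction on $\nu$: the numbers $s$ and $s-b$, for $b\in N$ other than $\max N$, are $\nu$ sums exceeding $s-\max N$. As $N^\sharp\setminus N\subset G$, this gives $\binom\nu2\le g$.

Consider the pairs $\{i,s-i\}$ with $0\le i<s/2$. None lies in $P\cup\{0\}$. So if one of them misses $G$, it has a member in $N$. The other member then belongs to $N^*$, hence not to $P$, hence to $N\cup\{0\}$. Thus $N$ is the set of non-zero members of the pair, and there is at most one such pair. This gives $s\le2g+2$. If $x>0$, then by \eqref{zf} every pair $\{i,x-i\}$ with $0\le i<x/2$ meets $G$. So $x\le2g$.

It remains to bound $g$. From $T(k+g)\le\sigma(P)+\sigma(N)+\sigma(G)$ and $Z\le 2g+2$ we get
\begin{equation}\label{gbound}
(k+g)(k+g+1)\le2p+4g^2+12g+4 .
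\end{equation}
As $g\le k/10$, this implies $kg\le2p-k^2+4$, and so $g=O(\delta+1)$. If $y=g-\delta\ge1$, then $k+g>\sqrt{2p}+y-1$, and the left side of \eqref{gbound} exceeds $2p+y\sqrt{2p}$. Hence $y=O((\delta+1)^2/\sqrt p)$, which for large $p$ forces $\delta\geq1$. In all cases $g\le\delta+O(\delta^2/\sqrt p)$.

Finally, $\sigma(P)-T(m)\le p+2g-T(k-g-1)=O((\delta+1)\sqrt p)$, so $\gamma=O(\delta+1)$. The set $P$ meets $[2\gamma+1,3\gamma+1]$, and any element $a$ of this intersection exceeds $x$.
\end{proof}

\section{Proof of Theorem~\ref{main}}

If no constant $C$ were admissible, there would be a sequence of counterexamples with $k^3/p\to\infty$. Asymptotic notation in this section refers to such a sequence. For $r\ge2$ we put $\tau=T(r-1)+1$. Then $\varphi(k,r)$ is the sum of the $k-r$ consecutive integers starting at $\tau+2$:
\begin{equation}\label{phi}
\varphi(k,r)=(k-r)(\tau+1)+T(k-r)=T(k+\tau+1-r)-T(\tau+1).
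\end{equation}
We also have $\theta(k,2)-\theta(k,1)=k-5$ and
\[
2\varphi(k,r+1)-2\varphi(k,r)=2(r-1)k-3r^2+r-4 .
\]
So $\theta(k,r)$ increases for $1\le r\le k/2$, with increments $O(rk)$. In this range $\theta(k,r)\ge k(r-1)^2/4$, and therefore
\begin{equation}\label{rsmall}
\theta(k,r)\le p\quad\text{implies}\quad r=O(\sqrt{p/k})=o(k).
\end{equation}

In particular $\theta(k,\lfloor k/2\rfloor)>p$, and the formula for $R(p,k)$ follows from the first assertion of the theorem. The inequalities $\theta(k,r)\le p<\theta(k,r+1)$ give $2p/k-k=r^2+O(r+r^3/k)$, which with \eqref{rsmall} yields \eqref{asym}. We now prove the first assertion.

\subsection{The extremal sets}

Suppose that $p\ge\theta(k,r)$. We may take $r\le k/2$ maximal, so that $p-\theta(k,r)=O(rk)$. Start from the following sets. The first two appear in~\cite{DP}, the second with $k=14$ and $p=113$.
\[
\begin{array}{|c|c|c|c|}\hline
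r&N&P&\sigma(P)-\theta(k,r)\\ \hline
1&\{2\}&\{1\}\cup[3,k]&-1\\
2&\{3\}&\{1\}\cup[4,k+1]&2\\
3&\{1,5\}&\{3,4\}\cup[7,k+2]&2\\
\ge4&[1,r-1]&[\tau+1,\tau+1+k-r]&\tau\\ \hline
\end{array}
\]
Increase the largest element of $P$ by $p-\theta(k,r)$, so that $x=\sigma(P)-p$ is the entry in the last column. All elements are $O(p/k+rk)$. In each case $P^\sharp\cap N^\sharp=\emptyset$ and $x\notin P^*+N^*$, and all subset sums of $P\cup(-N)$ lie strictly between $-p$ and $2p$. Hence $P\cup(-N)$ represents a zero-free set $A$ with $k$ elements.

Suppose that $\rho(A)<r$. Then there are $S\subset\bar A$ with $|S|>k-r$ and an integer $d$ with $0<|d|<p/2$, such that the least positive residues $f(a)$ of $da$ satisfy $\sum_{a\in S}f(a)<p$. The set $P$ contains $k-r-2$ consecutive integers. All but $k/10+r$ of them belong to $S$ and have $f(a)\le10p/k$. Every $i\in[1,k/4]$ is a difference of two such elements, so $|id|_p\le10p/k$. By (d), $|d|=O(p/k^2)$, and thus $|da|=o(p)$ for all $a\in\bar A$.

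If $d<0$, two elements of $S\cap P$ have $f(a)>p/2$, which is impossible. So $d>0$. A negative element of $S$ would have $f(a)\ge p-O(rp/k^2)=p-o(k^2)$, while the other elements contribute at least $T(k-r)$. Hence $S\subset P$ and $\sigma(S)\le d\sigma(S)<p$. For $r=1$ this contradicts $|S|=k$. For $r\ge2$ it forces $S=P$, contradicting $\sigma(P)>p$. Therefore $\rho(A)\ge r$.

\medskip
For the converse, let $A$ be zero-free and let $r_0$ be the least positive integer with $p<\theta(k,r_0)$. By \eqref{bal} and \eqref{rsmall}, $2\le r_0=o(k)$. We assume that $\rho(A)\ge r_0$ and look for a contradiction. Passing to a subsequence, we may suppose that $r_0$ is bounded or tends to infinity.

Once a dilate of $A$ has been chosen, let $j$ be the least number of elements whose deletion from $P$ leaves a sum less than $p$. From now on we put
\[
r=\nu+j\ge\rho(A)\ge r_0 .
\]

\subsection{The case where $r_0$ is bounded}

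Here $\delta=O(1)$. We take the dilate and the notation of the proof of Theorem~\ref{near}. Then $j\le1$, and $g$, $r$ and $Z$ are bounded. We shall prove that $p\ge\theta(k,r)$, which is the required contradiction.

Let $H=N\cup G=[1,Z]\setminus P$. Since $P\cup H$ has $k+g$ elements,
\[
p\ge T(k+g)-\Omega,\qquad\text{where }\Omega=\sigma(H)+x\le O(1).
\]
If $g>\tau+1-r$, we are done by \eqref{phi}. Suppose that $g\le\tau+1-r$. By \eqref{phi}, it suffices to prove that $g=\tau+1-r$ and
\begin{equation}\label{omega}
\Omega\le7\quad(r=2),\qquad\Omega\le16\quad(r=3),\qquad\Omega\le T(\tau)+\tau\quad(r\ge4).
\end{equation}

If $j=0$, then $\nu=r$ and $g\ge\tau-1$. Hence $r=2$, $g=1$ and $H=N^\sharp$. As $s\le4$ and $x\le-1$, we get $\Omega=2s+x\le7$.

Let $j=1$, so that $\nu=r-1$ and $x>0$. The set $H$ has $\nu+g\le\tau$ elements. It contains $N^\sharp$, which has at least $\tau-1$ elements, and also $x\notin N^\sharp$. Hence $g=\tau+1-r$, $|N^*|=\tau$ and $H=N^\sharp\cup\{x\}$. By (a),
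\[
\Omega=\tau s/2+2x .
\]
Every pair $\{i,s-i\}$ with $0\le i<s/2$ meets $H$. It follows that
\begin{equation}\label{cover}
[0,s]\subset N^*\cup\{x,s-x,s/2\},\qquad\text{and so}\qquad s\le\tau+2=T(\nu)+3 .
\end{equation}
Suppose that $N^*=[0,s]$, so that $s=\tau-1$. Then $x=\tau$, since otherwise $x-1\in P$ and $1\in N$, against \eqref{zf}. So $\Omega=T(\tau)+\tau$, which satisfies \eqref{omega} for all $r\geq 2$. Now suppose that $N^*\ne[0,s]$.

\emph{Case 1: $\nu\ge4$.} By \eqref{cover} and (c), the elements $n_1<n_2<\cdots$ of $N$ satisfy $n_i-i\le3/(\nu-i+1)$. The set $\{1,3,4,5\}$ is excluded, as it has $12$ subset sums while $\tau=11$. In every other case $n_1=1$, $n_2=2$, $n_3\le4$, and $n_i\le i+3\le1+T(i-1)$ for $i\ge4$. By (b), $N^*=[0,s]$. So this case does not occur.

\emph{Case 2: $\nu=3$.} As $|N^*|=7$, we have $N=\{a,b,a+b\}$. Since $s\le9$ and $N\ne\{1,2,3\}$, we get $N=\{1,3,4\}$. By \eqref{cover}, $x\in\{2,6\}$. If $x=6$, then $2\in P$ and $x=2+4$, against \eqref{zf}. So $x=2$ and $\Omega=32\le T(7)+7$.

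\emph{Case 3: $\nu=2$.} Here $s\le6$, $x\le2g=4$, $G=\{s,x\}$ and $\Omega=2s+2x$. If $x\le2$, then $\Omega\le16$. If $x\ge3$, then $1,2\in P\cup N$. By \eqref{zf}, $x=4$ and $3\in G$, so $s=3$ and $\Omega=14$.

\emph{Case 4: $\nu=1$.} Here $s\le4$, $x\le2$ and $\Omega=s+2x$. If $(s,x)=(4,2)$, then $1,3\in P$ and $4\in N$, which is impossible. So $\Omega\le7$.

\subsection{The case where $r_0$ tends to infinity}

In the next two lemmas, $P$ and $N$ are any sets of positive integers with $P^\sharp\cap N^\sharp=\emptyset$ and $m=|P|\ge\nu=|N|\to\infty$.

\begin{lem}\label{light}
Suppose that $1\le\lambda=o(\nu)$, $\sigma(P)+\sigma(N)=O(\lambda m^2)$ and $\sigma(P)\le T(m)+m\nu^2$. Then one can delete $O(\lambda)$ elements of $N$ so that the others have sum $O(\lambda\nu^2)$.
\end{lem}
\begin{proof}
We claim that $P^\sharp\supset t\cdot[u,u+W]$ with $t=O(\lambda)$, $tu=O(\lambda\nu^2)$ and $W\ge m^2/20$. If $\nu^2\le m/40$, this follows from Lemma~\ref{dense}, with $t=1$. Otherwise, by (c), the $\lfloor m/2\rfloor$ smallest elements of $P$ are at most $m/2+2\nu^2\le22\nu^2$, and we apply Lemma~\ref{long} to them with $\mu=O(\lambda)$. This proves the claim. Only $O(\lambda)$ elements of $N$ exceed $W$, and Lemma~\ref{blocks} applies to the others.
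\end{proof}

\begin{lem}\label{gap}
Suppose that $\sigma(N)\le\mu\nu^2$ with $1\le\mu=o(\nu)$. There are $t=O(\mu)$ and a set $B$ of integers with $t\cdot B\subset N$ and $|B|\ge\nu-O(\mu)$, such that only $o(\nu)$ elements of $P$ lie in $[1,\sigma(B)]$.
\end{lem}
\begin{proof}
Let $t\cdot B$ be the set $B'$ given by Lemma~\ref{long} for $N$, and let $P_1=P\cap[1,\sigma(B)]$. By Lemma~\ref{blocks}, after fewer than $t$ deletions the sum of $P_1$ is less than $tu\le\mu\nu^2$. So all but $o(\nu)$ elements of $P_1$ and of $N$ are at most $\nu\sqrt{\mu\nu}=o(\nu^2)$. Lemma~\ref{meet} now gives $|P_1|=o(\nu)$.
\end{proof}

We return to the set $A$.

\medskip
\emph{Step 1: choice of the dilate.} We have $p\le\varphi(k,r_0)\le k(k+r_0^2)/2$, and so $\lambda\le1+r_0^2/k=o(r_0)$. Apply Proposition~\ref{mainprop} and write $K=P'\cup(-N')$ with $P'\subset P$ and $N'\subset N$. Choose the sign so that $m'=|P'|\ge\nu'=|N'|$. Since $\sigma(P')<p$, we have $r_0\le\rho(A)\le\nu'+O(\lambda)$. Thus $\nu'\ge(1-o(1))r_0$ and $\lambda=o(\nu')$. We claim that
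\[
p>\sigma(P')\ge(1-o(1))\,m'(m'+\nu'^2)/2 .
\]
This is clear if $\sigma(P')>T(m')+m'\nu'^2$. Otherwise Lemmas~\ref{light} and~\ref{gap} show that all but $o(m')$ elements of $P'$ exceed $(1-o(1))\nu'^2/2$, which proves the claim.

As $m'\ge k/3$, it follows that $\nu'=O(\sqrt{p/k})=o(k)$, $m'\sim k$ and $\sigma(P')\sim p$. Using \eqref{total}, we obtain
\begin{equation}\label{start}
\max(\sigma(N),x)\le p/100,\qquad j=O(\lambda)=o(r),\qquad \nu\sim r=o(k).
\end{equation}
Since $r\geq r_0$, we have $p\le\varphi(k,r)\le k(k+r^2)/2$. Write $P=\{a_1<a_2<\cdots\}$ and $m_0=k-r=m-j$. Then $a_1+\dots+a_{m_0}<p$, and \eqref{phi} gives
\begin{equation}\label{mean}
\frac1{m_0}\sum_{i\le m_0}(a_i-i)<\tau+1\le\frac{r^2}2 .
\end{equation}

\emph{Step 2: a progression in $N^\sharp$.} Let $\mu$ be the least positive integer such that $N$ has a subset with at least $r-\mu$ elements and with sum at most $\mu r^2$. Lemma~\ref{light}, applied to $\{a_1,\dots,a_{m_0}\}$ and $N$, gives $\mu=O(\lambda)=o(r)$. We shall see in Step 4 that $\mu$ is bounded.

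Apply Lemma~\ref{gap} to such a subset. We get $t=O(\mu)$ and $B$ with $t\cdot B\subset N$ and $|B|\ge r-O(\mu)$, such that $a_i-i\ge\sigma(B)-o(r)$ for all but $o(r)$ indices. By \eqref{mean}, $\sigma(B)\le(1+o(1))r^2/2$. So Lemma~\ref{dense} applies to $B$, with $\gamma=o(r)$ and $\sigma(B)\ge T(|B|)+\gamma|B|/2$. Putting $u=2\gamma+1$ and $V=\sigma(B)-2u$, we have
\begin{equation}\label{V}
t\cdot[u,u+V]\subset N^\sharp,\qquad V\sim r^2/2,\qquad V\ge r^2/2-O(\mu r)+\gamma r/3 .
\end{equation}
Let $i_0=|P\cap[1,V]|$. Lemma~\ref{blocks} gives $i_0\le t+\sqrt{2tu}=O(\mu+\gamma)$.

Choose an integer $n$ with $r=o(n)$ and $n=o(\min(k,r^2))$. Let $Q$ consist of the $n$ smallest elements of $P$ exceeding $V$, and write $\max Q=V+n+w$, where $w\ge0$. Then $a_i-i\ge V-i_0$ for $i>i_0$, and $a_i-i\ge V-i_0+w$ for $i\ge i_0+n$. By \eqref{mean} and \eqref{V},
\[
w/2\le r^2/2-V+i_0(1+V/m_0)\le O(\mu r)-\gamma r/3+o(r)(\mu+\gamma).
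\]
Hence $w=O(\mu r)$. In particular $\max Q\sim V$, and
\begin{equation}\label{kappa}
\kappa:=1+w/n=1+o(\mu).
\end{equation}

\emph{Step 3: the set $Q$ modulo $t$.} We have $tu=o(r^2)$. So the sum of a non-empty subset of $Q$ with at most $0.9t$ elements lies between $tu$ and $tV$. By \eqref{zf} and \eqref{V},
\begin{equation}\label{short}
\text{no non-empty subset of $Q$ with at most $0.9t$ elements has sum divisible by $t$.}
\end{equation}
We claim that some set $Q_0\subset Q$ with $n_0=|Q_0|\ge n/10$ lies in one class modulo $t$. This is clear if $t\le10$. Let $t>10$, and suppose that $Q$ contains $\lceil t/3\rceil$ disjoint pairs of incongruent elements. Their union has at most $0.9t$ elements. By \eqref{short}, each pair has four distinct subset sums modulo $t$. Theorem~\ref{scherk} and \eqref{short} then give at least $3\lceil t/3\rceil+1>t$ residues for the union, which is absurd. So a maximal family of such pairs has $O(t)=o(n)$ members, and the elements of $Q$ outside it are all congruent. This proves the claim.

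The class of $Q_0$ is invertible modulo $t$, since otherwise some subset of $Q_0$ with at most $t/2$ elements would violate \eqref{short}. Also $t(n_0-1)\le n+w$, so $t=O(\kappa)$.

\medskip
\emph{Step 4: $\mu$ is bounded and $t=1$.} Let $\alpha_h$ and $\beta_h$ be the least and the greatest sum of $h$ distinct elements of $Q_0$. These $h$-term sums are all congruent modulo $t$. Replacing one summand at a time by its successor in $Q_0$, we pass from $\alpha_h$ to $\beta_h$ in steps of at most $n+w\le V$. Moreover
\[
\beta_h-\alpha_h\ge th(n_0-h),\qquad \alpha_{h+t}-\alpha_h\le t(V+n+w).
\]
Put $h_0=\lceil2(n+w)/n_0\rceil=O(\kappa)$. For $h_0\le h\le n_0/2$ it follows that
\begin{equation}\label{jump}
\alpha_{h+t}-\beta_h\le tV .
\end{equation}
Every class modulo $t$ is the class of $\alpha_h$ for some $h\in[h_0,h_0+t-1]$. Run through the sums with $h,h+t,h+2t,\dots$ terms, until the number of terms exceeds $n_0/2$, and add the progression in \eqref{V}. This shows that
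\[
[Z_0,n_0V/2]\subset Q^\sharp+N^*,\qquad\text{where }Z_0=\alpha_{h_0+t-1}+tu=O(\kappa r^2).
\]
As $\kappa=o(n)$, this interval has $\gg nr^2$ elements.

By \eqref{mean} and (c), $a_i\le i+r^2$ for $i\le m_0/2$. So the elements $a_i$ with $i_0+n<i\le m_0/2$ can be absorbed in increasing order. Their sum is at least $(1-o(1))(kr^2/4+k^2/8)\ge p/5$. Therefore $[Z_0,p/5]\subset P^\sharp+N^*$, and \eqref{zf} and \eqref{start} give
\begin{equation}\label{Z0}
\max(\sigma(N),x)<Z_0 .
\end{equation}

If $j\ge2$, the $j-1$ largest elements of $P$ have sum at most $x$, and each exceeds $V$. Hence $j=O(\kappa)$. The set $N$ itself thus has $r-O(\kappa)$ elements and sum $O(\kappa r^2)$. The minimality of $\mu$ and \eqref{kappa} give $\mu=O(\kappa)=O(1)+o(\mu)$, that is, $\mu=O(1)$.

Consequently $t=O(1)$ and $w=O(r)=o(n)$. As $Q$ omits only $w$ integers of $[V+1,V+n+w]$, it contains a multiple of $t$. By \eqref{short}, $t=1$.

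\medskip
\emph{Step 5: the exact bound.} We may now take $Q_0=Q=\{q_1<\dots<q_n\}$. Since $q_1\le V+w+1$, for $1\le h\le n/2$ we have
\[
\alpha_{h+1}-\beta_h=q_1+\sum_{i=1}^h(q_{i+1}-q_{n-h+i})\le q_1-(n-h-1)\le V .
\]
So \eqref{jump} holds from $h=1$ on, and the proof of \eqref{Z0} yields
\begin{equation}\label{final}
\max(\sigma(N),x)<q_1+u=V+O(r).
\end{equation}
In particular $x<\max Q$, so $j\le1$ and $\nu\ge r-1$.

By \eqref{final}, Lemma~\ref{dense} applies to $N$, with $\gamma'=|[1,\nu/2]\setminus N|=o(r)$. The elements of $P$ smaller than $\sigma(N)-2\gamma'$ lie in $[1,2\gamma']\setminus N$, so there are at most $\gamma'$ of them. If $\gamma'\ge1$, then for $i>\gamma'$
\[
a_i-i\ge\sigma(N)-3\gamma'-1\ge\tau-1+\gamma'(\nu/2-4).
\]
The left side of \eqref{mean} is then at least $\tau-1+\gamma'(\nu/2-4-O(r^2/k))$, which exceeds $\tau+1$. Hence $\gamma'=0$. It follows that $N^*=[0,\sigma(N)]$ and $a_1>\sigma(N)>V$, so $a_1=q_1$.

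By \eqref{mean}, $a_1\le\tau+1$. Since $a_1>T(\nu)$, this excludes $\nu=r$. So $j=1$ and $x>0$. By \eqref{zf}, $x$ lies neither in $[0,\sigma(N)]$ nor in $[a_1,a_1+\sigma(N)]$. Together with \eqref{final}, this gives
\[
\tau-1\le\sigma(N)<x<a_1\le\tau+1 .
\]
Thus $x=\tau$ and $a_1=\tau+1$. The other $k-r$ elements of $P$ are at least $\tau+2$, so their sum is at least $\varphi(k,r)$. Therefore
\[
p=\sigma(P)-\tau\ge\varphi(k,r)+1,
\]
contrary to Step 1. This completes the proof of Theorem~\ref{main}.\qed

\section{Proof of Proposition~\ref{range}}

Implied constants may depend on $C$, and $k\le Cp^{1/3}$ is large. Put
\[
b=\lfloor p/(2k^2)\rfloor,\qquad n=\min(\lfloor k/10\rfloor,b-1)\gg k,\qquad L=\lceil16k/n\rceil=O(1).
\]
Let $\bar A$ consist of $-b+[-n,n]$, of $kb+[-n,n]$, and of the $k-4n-2\ge2n+1$ consecutive integers starting at $(k+L)b-n$. Then $\sigma(N)=(2n+1)b<\min P$ and $\sigma(P)\le k((k+L)b+k)<p$. So $A$ is a zero-free set with $k$ elements.

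Suppose that $\rho(A)<n/4$. Then there is $d$ prime to $p$ such that, for all but fewer than $n/2$ elements $a\in\bar A$, the fractional part of $da/p$ is positive and at most $4/n$. For some $i\in[1,n]$, this holds for all six elements
\[
-b\pm i,\qquad kb\pm i,\qquad (k+L)b\pm i .
\]
Add the fractional parts within each of the three pairs. We get positive real numbers $y,z,w\le8/n$ such that $ky+z$ and $(k+L)y+w$ are integers. The difference $Ly+w-z$ of these integers has absolute value less than $1$, so it is zero, and $y\le8/(nL)$. But then
\[
0<ky+z\le1/2+8/n<1,
\]
a contradiction. Hence $\rho(A)\ge n/4\gg k$.\qed

\end{document}
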